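\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\newcommand{\zz}{\mathsf z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}
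\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Minimal powers of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 37B45, 20K30}
\keywords{Minimal map, minimal space, Cartesian power, solenoid, Slovak space.}

\begin{abstract}
Dirb\'ak, Snoha and \v Spitalsk\'y asked for which sets $S$ of positive integers there is a compact metrizable space $X$ such that $X^n$ admits a minimal map exactly when $n\in S$. We prove that every set $S$ has this property and that $X$ can be a continuum. The exponents for which $X^n$ admits a minimal homeomorphism can simultaneously be prescribed to form any subset of $S$. The same freedom holds for the finite products formed from a sequence of continua. We also solve another problem of these authors by showing that no higher power of a DST space is minimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
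\tableofcontents

\section{Introduction and main results}

A continuous selfmap of a compact metrizable space is \emph{minimal} if all its forward orbits are dense, and a space is \emph{minimal} if it carries such a map. A \emph{continuum} is a nonempty compact connected metrizable space. We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. To a compact metrizable space $X$ we assign the sets
\begin{align*}
S_X&=\{n\in\NN\colon X^n\text{ admits a minimal map}\},\\
H_X&=\{n\in\NN\colon X^n\text{ admits a minimal homeomorphism}\}.
\end{align*}
Clearly $H_X\subseteq S_X$. Our main result says that there is no other restriction.

\subsection{Continua with prescribed minimal powers}

Bruin, Kolyada and Snoha \cite{BKS} asked whether a product of minimal spaces must be minimal. Boro\'nski, Clark and Oprocha \cite{BCO} constructed a continuum $Y$ with $H_Y=\{1\}$. Noninvertible maps were dealt with by Dirb\'ak, Snoha and \v Spitalsky\ in \cite[Theorem~A]{DSS} (see also \cite{SS}). They proved that $1\in S_X$ and $2\notin S_X$ if $X$ is a \emph{DST space}, that is, one of the continua constructed by Downarowicz, Snoha and Tywoniuk in \cite[Section~4]{DST}. They obtained the same conclusion for products of DST spaces with tori of dimension at least two, which carry both invertible and noninvertible minimal maps.

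They then asked for a characterization of all the sets $S_X$ \cite[Problem~1]{DSS}. Their question on the pseudo-circle has since been answered in \cite{BFO}, but we know of no later progress on this one. The following theorem solves it.

\begin{theoremA}
Let $H\subseteq S\subseteq\NN$ be arbitrary sets. There is a continuum $X$ such that, for every $n\in\NN$,
\begin{enumerate}
\item if $n\in H$, then $X^n$ admits both a minimal homeomorphism and a minimal noninvertible map;
\item if $n\in S\setminus H$, then $X^n$ admits a minimal noninvertible map but no minimal homeomorphism;
\item if $n\notin S$, then $X^n$ admits no minimal map.
\end{enumerate}
In particular, $S_X=S$ and $H_X=H$.
\end{theoremA}

For example, the square can be the only nonminimal power of a continuum, or its only minimal power. There is also a continuum whose $n$-th power is minimal exactly when $n$ is prime.

We deduce Theorem~A from a statement about products of different spaces. Let $\mathcal N$ be the countable set of all nonzero sequences $\mathbf n=(n_1,n_2,\dots)$ in $\NN_0$ with only finitely many nonzero terms.

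\begin{theoremB}
Let $H\subseteq S\subseteq\mathcal N$ be arbitrary sets. There are continua $X_1,X_2,\dots$ such that, for every $\mathbf n\in\mathcal N$, the product $\prod_iX_i^{n_i}$ admits a minimal homeomorphism if and only if $\mathbf n\in H$, and admits a minimal noninvertible map if and only if $\mathbf n\in S$.
\end{theoremB}

Our continua are in general infinite-dimensional, although the sets $\{1,\dots,k\}$ are realized in dimension one (see Example~\ref{E:initial}). We leave the following question open.

\begin{problem}
Which subsets of $\NN$ have the form $S_X$ for a finite-dimensional continuum $X$?
\end{problem}

\subsection{Higher powers of DST spaces}

For a DST space $X$ it is shown in \cite{DSS} that $H_X=\{1\}$. Whether some $X^n$ with $n\ge3$ can carry a minimal noninvertible map is posed there as a problem, at the end of Section~15. It cannot.

\begin{theoremC}
Let $X$ be a DST space, $n\geq2$, and let $Y$ be a path-connected continuum, possibly a point. Then $X^n\times Y$ is not minimal. In particular, $S_X=\{1\}$.
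\end{theoremC}

Hence each of the spaces in \cite[Theorem~A]{DSS} has no minimal power other than itself.

\subsection{The method and its sources}

We start from a compact connected abelian group with a countable family of affine maps onto the dyadic solenoid, and we insert $\sin(1/x)$ singularities along some level sets of these maps. The idea of obtaining rigidity by cutting a leaf of a solenoid in this way comes from \cite{DST}. In our setting, it forces every continuous surjection of the resulting space to respect the given family.

For a fixed $k\ge2$ we design the family so that one solenoid coordinate can be freely translated in only $k-1$ independent directions. Any further translation has to be accompanied by a matrix acting on the other coordinates. If the map is minimal, this matrix must be algebraic over $\QQ$, and suitable algebraic matrices exist in size $k+1$ but not in size $k$. Thus the $k$-th power lacks one translation needed for minimality, while all the other powers have enough of them. Products of such spaces give Theorem~B.

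Section~\ref{S:affine} deals with affine maps, Section~\ref{S:blowup} introduces our spaces, and Section~\ref{S:rigid} proves their rigidity. The algebraic ingredient is in Section~\ref{S:algebra}. Theorems~A and~B are proved in Section~\ref{S:proofAB}. Section~\ref{S:DST}, which can be read on its own, contains the proof of Theorem~C.

\section{Affine maps of compact connected abelian groups}\label{S:affine}

We shall use three standard facts (see, e.g., \cite[Section~2]{DST}). Minimal maps of compact spaces are surjective. All positive iterates of a minimal map of a continuum are minimal. Finally, a compact almost 1-1 extension of a minimal system is minimal. Here a continuous surjection is \emph{almost 1-1} if the union of its one-point fibers is dense in its domain.

Let $\TT=\RR/\ZZ$ and $\Lambda=\ZZ[1/2]$. The dyadic solenoid $\Sigma=\Hom(\Lambda,\TT)$ is written additively; it is a $\Lambda$-module. Define continuous morphisms
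\[
q\colon\Sigma\to\TT,\quad q(z)=z(1),\qquad\qquad e\colon\RR\to\Sigma,\quad e(t)(r)=rt+\ZZ .
\]
Then $\ker q$ is a Cantor set, $e$ is injective, and $e([t,\infty))$ is dense for every $t$. Put $L=e(\RR)$. Both $L$ and $\ker q$ are Borel subgroups of infinite index, so they have Haar measure zero.

By a \emph{module}, with no ring specified, we mean a countable torsion-free $\Lambda$-module. A torsion-free abelian group $A$ is regarded as a subgroup of $A_\QQ=\QQ\otimes A$, and linear independence is meant over $\QQ$. For a module $A$ put $E_A=\Hom(A,\Sigma)$, with the topology of pointwise convergence. The map $y\mapsto q\circ y$ identifies $E_A$ with the dual group of $A$. So $E_A$ is a compact connected metrizable abelian group.

Each $a\in A$ will be viewed as the function $E_A\to\Sigma$ given by $a(y)=y(a)$. An \emph{affine function} is a function $\chi=a+c$ with $a\in A$ and $c\in\Sigma$, and $a$ is its \emph{linear part}. A morphism of groups $v\colon A\to\RR$ defines a one-parameter subgroup $e_v(t)=e\circ(tv)$ of $E_A$, and
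\begin{equation}\label{Eq:line}
\chi(y+e_v(t))=\chi(y)+e(tv(a)).
\end{equation}

\begin{lemma}\label{L:Haar}
Let $A'$ be a submodule of $A$ and let $K$ be a coset of the subgroup $\{y\in E_A\colon y|_{A'}=0\}$. If the linear part $a$ of an affine function $\chi$ is not in $A'_\QQ$, then $\chi\colon K\to\Sigma$ is an open surjection which takes the (translated) Haar measure of $K$ to the Haar measure of $\Sigma$.
\end{lemma}

\begin{proof}
Up to translations, this map is dual to the injective morphism $\Lambda\to A/A'$, $r\mapsto ra+A'$. So it is a continuous epimorphism of compact groups.
\end{proof}

Apply the lemma with $A'=0$ to a rational vector space $A$ of countably infinite dimension. We see that almost every $y\in E_A$ satisfies $y(a)\notin L\cup\ker q$ for all $a\neq0$. Fix one such $y$ and denote its image by $V$. Thus, from now on, $V$ is a subgroup of $\Sigma$ which is a rational vector space of countably infinite dimension, and
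\begin{equation}\label{Eq:V}
V\cap L=V\cap\ker q=\{0\}.
\end{equation}

An endomorphism $\Phi$ of a module $A$ is \emph{locally algebraic} if for every $a\in A$ there is a nonzero rational polynomial $P$ with $P(\Phi)a=0$. It is \emph{locally unipotent} if every $a\in A$ is annihilated by some power of $\Phi-\Id$. The next lemma belongs to the classical theory of Hahn \cite{Hah} and Hoare and Parry \cite{HP}; we include the short proof.

\begin{lemma}\label{L:affine}
Let $\Phi$ be a locally unipotent automorphism of a module $A$ and let $\beta\colon A\to V$ be an injective morphism. Then $T(y)=y\circ\Phi+\beta$ is a minimal homeomorphism of $E_A$, and
\begin{equation}\label{Eq:T}
(a+c)\circ T=\Phi a+\beta(a)+c\qquad(a\in A,\ c\in\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Eq:T} is immediate. It shows that the moduli of the Fourier coefficients of a $T$-invariant $L^2$ function are constant along the orbits of $\Phi$. By local unipotence, each of these orbits is either infinite or a fixed point. The coefficients vanish on the infinite orbits. They also vanish at every fixed point $a\ne0$, because $q(\beta(a))\neq0$ by \eqref{Eq:V}. So $T$ is ergodic for the Haar measure and therefore has a dense orbit.

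Let $y\neq y'$ and put $z=y-y'$. Take the least $n$ such that $z(a)\neq0$ for some $a\in\ker(\Phi-\Id)^n$, and fix such an $a$. For $i\in\ZZ$ we have $\Phi^ia-a\in\ker(\Phi-\Id)^{n-1}$, whence $a(T^iy)-a(T^iy')=z(\Phi^ia)=z(a)$. Thus $T$ is distal. All orbit closures of a compact distal system are minimal \cite{Ell}, so $T$ is minimal.
\end{proof}

\section{Blowing up level sets of affine functions}\label{S:blowup}

\subsection{The space $D$}

Fix real numbers $0<t_1<t_2<\cdots$ such that $t_{m+1}/t_m\to\infty$ and the points $s_m=e(t_m)$ are dense in $\Sigma$. Every tail of $(s_m)$ is then dense as well. Fix a continuous function $\rho\colon\Sigma\to[0,\infty)$ which vanishes only at $0$ and satisfies $\rho(e(t))=|t|$ for $|t|\le1$. (Take a nonnegative extension from the arc $e([-1,1])$ and add the distance to this arc.) Put $\omega(z)=\sin(1/\rho(z))$ for $z\neq0$ and
\[
D=\{(z,w)\in\Sigma\times[-1,1]^\NN\colon w_m=\omega(z-s_m)\text{ whenever }z\neq s_m\}.
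\]
The space $D$ is compact, and the projection $\pi\colon D\to\Sigma$ is onto. Paths in $D$ cannot cross the fibers over the points $s_m$.

\begin{lemma}\label{L:barrier}
Let $I\subseteq\RR$ be an interval, and let $g\colon I\to D$ and $h\colon I\to\RR$ be continuous maps with $\pi\circ g=e\circ h$. If $h$ takes one of the values $t_m$, then $h$ is constant.
\end{lemma}

\begin{proof}
Otherwise there is $\tau\in I$ such that $h(\tau)=t_m$ and $0<|h-t_m|\le1$ on an open subinterval of $I$ with endpoint $\tau$. On this subinterval, the coordinate $w_m$ of $g$ equals $\sin(1/|h-t_m|)$. It therefore takes both values $\pm1$ arbitrarily close to $\tau$, contrary to the continuity of $g$.
\end{proof}

\subsection{The spaces $X(A,\FF)$}

\begin{definition}
Let $A$ be a module and let $\FF$ be a nonempty set of affine functions $a+c$ with $0\ne a\in A$ and $c\in V$. The pair $(A,\FF)$ is \emph{admissible} if the linear parts of any two members of $\FF$ are either equal or linearly independent. In this case put
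\[
X(A,\FF)=\{(y,(d_\chi)_{\chi\in\FF})\in E_A\times D^\FF\colon \pi(d_\chi)=\chi(y)\text{ for all }\chi\in\FF\}
\]
and denote by $p$ the projection of $X(A,\FF)$ onto $E_A$.
\end{definition}

Since $\FF$ is countable, $X(A,\FF)$ is compact and metrizable. By Lemma~\ref{L:Haar}, each coordinate $d_\chi$ maps it onto $D$. From \eqref{Eq:V} we get the following observation.
\begin{itemize}
\item[$(*)$] If two distinct members of $\FF$ both take values in $L$ at some point $y$, then their linear parts are linearly independent.
\end{itemize}
Call $y\in E_A$ \emph{regular} if $\chi(y)\neq s_m$ for all $\chi\in\FF$ and $m\in\NN$. By Lemma~\ref{L:Haar}, the regular points form a set of full measure, hence a dense set. Over this set, $p$ is one-to-one and has a continuous inverse. Every fiber of $p$ is a product of points and compact intervals.

Given at most countably many admissible pairs $(A_j,\FF_j)$, the pair formed by their direct sum and disjoint union is admissible, and
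\begin{equation}\label{Eq:product}
\prod_jX(A_j,\FF_j)=X\Big(\bigoplus_jA_j,\ \bigsqcup_j\FF_j\Big).
\end{equation}
In particular, $X(A,\FF)^m=X(A^m,\FF^{(m)})$. Here $a^{(i)}$ denotes the copy of $a\in A$ in the $i$-th summand of $A^m$, and $\FF^{(m)}=\{a^{(i)}+c\colon a+c\in\FF,\ 1\le i\le m\}$.

Until the end of Section~\ref{S:rigid}, $(A,\FF)$ is an admissible pair and $X=X(A,\FF)$.

\begin{lemma}\label{L:almost}
The space $X$ is a continuum, and the points lying over regular points are dense in $X$. In particular, $p$ is almost 1-1.
\end{lemma}

\begin{proof}
The closed surjection $p$ has connected fibers and connected range, so $X$ is connected.

Let $x\in X$ and $y=p(x)$. A basic neighborhood of $x$ is given by an open neighborhood $O$ of $y$, finitely many pairs $(\chi,m)$, and open neighborhoods $I_{\chi,m}\subseteq[-1,1]$ of the corresponding coordinates of $x$. It suffices to find $y'\in O$ such that, for all these pairs,
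\begin{equation}\label{Eq:open}
\chi(y')\neq s_m\quad\text{and}\quad\omega(\chi(y')-s_m)\in I_{\chi,m}.
\end{equation}
Indeed, these conditions are open, so $y'$ can then be chosen regular.

If $\chi(y)\neq s_m$, then \eqref{Eq:open} holds for all $y'$ near $y$. Let $(\chi_i,m_i)$, $1\le i\le r$, be the remaining pairs. The functions $\chi_i$ are distinct, so their linear parts $a_i$ are pairwise independent by $(*)$. Consider the finite-dimensional real vector space of all $\QQ$-linear maps $v$ from the span of $a_1,\dots,a_r$ to $\RR$. On this space, the rational functions $v\mapsto1/v(a_i)$ have their poles on distinct hyperplanes, so they are linearly independent. Each of their countably many nontrivial rational combinations thus vanishes only on a null set. Hence we can choose $v$ so that the numbers $1/v(a_i)$ are defined and rationally independent. Extend $v$ to $A_\QQ$. By \eqref{Eq:line}, for small $t>0$ we have
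\[
\omega\big(\chi_i(y+e_v(t))-s_{m_i}\big)=\sin\frac1{t|v(a_i)|}\qquad(1\le i\le r).
\]
By Kronecker's theorem, there are arbitrarily small $t>0$ for which $y'=y+e_v(t)$ satisfies all the conditions \eqref{Eq:open}.
\end{proof}

\begin{definition}
A \emph{symmetry} of $(A,\FF)$ is a pair $(\Phi,\beta)$ as in Lemma~\ref{L:affine} such that the map $a+c\mapsto\Phi a+\beta(a)+c$ sends $\FF$ into $\FF$. The symmetry is \emph{full} if this map sends $\FF$ onto $\FF$.
\end{definition}

\begin{proposition}\label{P:lift}
If $(A,\FF)$ has a full symmetry, then $X$ admits a minimal homeomorphism. If it has a symmetry which is not full, then $X$ admits a minimal noninvertible map.
\end{proposition}

\begin{proof}
Let $T$ be the minimal homeomorphism from Lemma~\ref{L:affine}. By \eqref{Eq:T}, the formula
\[
F\big(y,(d_\chi)_{\chi\in\FF}\big)=\big(Ty,(d_{\chi\circ T})_{\chi\in\FF}\big)
\]
defines a continuous selfmap of $X$. It is an almost 1-1 extension of $T$, so it is minimal. If the symmetry is full, then $F$ is injective and hence a homeomorphism. Otherwise, take $\chi_0\in\FF$ which is not of the form $\chi\circ T$ with $\chi\in\FF$, and take $y$ with $\chi_0(y)=s_1$. There are two points of $p^{-1}(y)$ which differ only in the coordinate $d_{\chi_0}$, and they have the same image.
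\end{proof}

\section{Continuous surjections on $X(A,\FF)$}\label{S:rigid}

\subsection{Cohomology}

We use \v Cech cohomology with integer coefficients. For a compact metrizable space $Y$, the group $\check H^1(Y)$ consists of the homotopy classes of maps $Y\to\TT$, and such a map is null-homotopic if and only if it lifts to $\RR$. The assignment $a\mapsto[q\circ a]$ extends to an isomorphism of the exterior algebra $\bigwedge A$ onto the ring $\check H^*(E_A)$, see \cite[Chapter~8]{HM}. The fibers of $p$ are contractible, so $p^*$ is an isomorphism by the Vietoris--Begle theorem \cite[Section~6.9]{Spa}. We may therefore identify
\begin{equation}\label{Eq:cohom}
\check H^*(X)=\textstyle\bigwedge A,\qquad\text{with } a=[q\circ a\circ p]\in\check H^1(X).
\end{equation}
In particular, a continuous map $F\colon X\to X$ induces an endomorphism $F^*$ of $A$.

The following decomposition is familiar for maps between compact groups, cf.~\cite{Sch}.

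\begin{lemma}\label{L:decomp}
Every continuous map $f\colon X\to\Sigma$ has the form $f=\psi\circ p+e\circ u$, where $\psi$ is an affine function and $u\colon X\to\RR$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{Eq:cohom}, there are $a\in A$ and a continuous function $u$ such that $q\circ f=q\circ a\circ p+q\circ e\circ u$. Then $f-a\circ p-e\circ u$ maps the continuum $X$ into the Cantor set $\ker q$, so it is constant.
\end{proof}

The next obstruction to minimality is in the spirit of Franks' semiconjugacy theorem \cite{Fra}.

\begin{proposition}\label{P:algebraic}
If $F\colon X\to X$ is minimal, then $F^*$ is locally algebraic.
\end{proposition}

\begin{proof}
Put $\Phi=F^*$ and suppose that $a,\Phi a,\Phi^2a,\dots$ are linearly independent. Let $g=q\circ a\circ p$ and
\[
g_n=(g,g\circ F,\dots,g\circ F^{n-1})\colon X\to\TT^n .
\]
The map $g_n$ pulls a generator of $\check H^n(\TT^n)$ back to $a\wedge\Phi a\wedge\dots\wedge\Phi^{n-1}a\neq0$. The complement of a small open ball in $\TT^n$ has trivial $n$-th cohomology, so $g_n$ is onto. Hence the decreasing compact sets $g_n^{-1}(0)$ have a common point. Its orbit stays in the proper closed set $g^{-1}(0)$, a contradiction.
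\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{T:rigid}
For every continuous surjection $f\colon X\to D$ there is $\chi\in\FF$ with $\pi\circ f=\chi\circ p$.
\end{theorem}

\begin{proof}
Write $\pi\circ f=\psi\circ p+e\circ u$ as in Lemma~\ref{L:decomp}, and let $a$ be the linear part of $\psi$. Then $a\neq0$, since otherwise the image of $\pi\circ f$ would lie in one coset of $L$.

\emph{1st step.} We find $\chi\in\FF$ with linear part in $\QQ a$ and a point $y^*$ such that $\psi(y^*)=0$ and $\chi(y^*)\in L$.

By Lemma~\ref{L:Haar}, the set $\psi^{-1}(0)$ is nonempty and contains a point $y^*$ such that $\chi(y^*)\notin L$ for every $\chi\in\FF$ whose linear part is not in $\QQ a$. Suppose that $\chi(y^*)\notin L$ for all the other $\chi\in\FF$ too. Choose a morphism $v\colon A\to\RR$ with $v(a)=1$. By \eqref{Eq:line}, all the points $y^*+e_v(t)$, $t\in\RR$, are regular. So they lift to points $x_t\in X$ depending continuously on $t$, and
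\[
\pi(f(x_t))=e(t+u(x_t)).
\]
Since $u$ is bounded, $t+u(x_t)$ takes every real value. This contradicts Lemma~\ref{L:barrier}, and the required $\chi$ exists.

Let $b$ be the linear part of $\chi$ and write $a=\lambda b$ with $0\neq\lambda\in\QQ$. From now on, $v\colon A\to\RR$ is a morphism with $v(b)=1$. After moving $y^*$ along $e_v$, we have $\chi(y^*)=0$ and $\psi(y^*)=e(\tau)$ for some $\tau\in\RR$. Replacing $\psi$ by $\psi-e(\tau)$ and $u$ by $u+\tau$, we may assume that the coset
\[
K=\{y\in E_A\colon\chi(y)=\psi(y)=0\}
\]
is nonempty. Let $K'$ be the set of all $y\in K$ such that $\chi'(y)\notin L$ for every $\chi'\in\FF\setminus\{\chi\}$. By $(*)$ and by Lemma~\ref{L:Haar} with $A'=\Lambda a+\Lambda b$, the set $K'$ has full measure in $K$. So it is dense in $K$.

\emph{2nd step.} We prove that $\psi=\chi$ and that, for some $m_0$, the function $u$ has a zero in $p^{-1}(y+e_v(t_m))$ whenever $y\in K'$ and $m\geq m_0$.

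Put $M=\max|u|$. Call a component of $\RR\setminus\{t_1,t_2,\dots\}$ \emph{short} if its length is at most $2M/|\lambda|$. There are only finitely many short components. Choose $m_0$ so that $|\lambda t|+M<t_{m_0}$ for all $t$ in their union.

Let $y\in K'$ and $m\ge m_0$. The set
\[
Q=\{(t,x)\in\RR\times X\colon p(x)=y+e_v(t)\}
\]
is connected, because its projection onto $\RR$ is a closed map with connected fibers. On $Q$ we have $\pi(f(x))=e(h(t,x))$, where $h(t,x)=\lambda t+u(x)$. The function $h$ is unbounded in both directions, so $h(t,x)=t_m$ for some $(t,x)\in Q$.

Suppose that this $t$ lies in a component $I$ of $\RR\setminus\{t_1,t_2,\dots\}$. The points $y+e_v(t')$, $t'\in I$, are regular, so the part of $Q$ over $I$ is the graph of a continuous map $I\to X$. By Lemma~\ref{L:barrier}, $h$ is constant on this graph. Then $I$ is short, which contradicts the choice of $m_0$. Consequently $t=t_j$ for some $j$, and
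\begin{equation}\label{Eq:ratio}
\lambda t_j+u(x)=t_m,\qquad\text{whence}\qquad
\Big|\frac{t_j}{t_m}-\frac1\lambda\Big|\le\frac M{|\lambda|t_m}.
\end{equation}
For $j\neq m$, the ratio $t_j/t_m$ is at most $t_{m-1}/t_m$ or at least $t_{m+1}/t_m$, and these bounds tend to $0$ and $\infty$, respectively. So, after enlarging $m_0$ independently of $y$, \eqref{Eq:ratio} forces $j=m$. Letting $m\to\infty$, we obtain $\lambda=1$, and then \eqref{Eq:ratio} gives $u(x)=0$. Finally, $\psi$ and $\chi$ have the same linear part and a common zero, so they are equal.

\emph{3rd step.} We prove that $u=0$, which completes the proof.

For $m\geq m_0$, the closed set $p(u^{-1}(0))$ contains $K'+e_v(t_m)$, and hence also $K+e_v(t_m)=\chi^{-1}(s_m)$. The union of these level sets is dense, because $\chi$ is open and $\{s_m\colon m\ge m_0\}$ is dense. Thus $p(u^{-1}(0))=E_A$. In particular, $u$ vanishes over all regular points, and so $u=0$ by Lemma~\ref{L:almost}.
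\end{proof}

\begin{corollary}\label{C:rigid}
Let $F\colon X\to X$ be a continuous surjection. For every $\chi\in\FF$ there is a unique $\chi^F\in\FF$ with
\[
\chi\circ p\circ F=\chi^F\circ p .
\]
The endomorphism $F^*$ takes the linear part of $\chi$ to that of $\chi^F$. If $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$ belong to $\FF$, then $(\chi_1+\chi_2)^F=\chi_1^F+\chi_2^F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:rigid} to $d_\chi\circ F$. The remaining assertions follow from \eqref{Eq:cohom} and the surjectivity of $p$.
\end{proof}

\begin{lemma}\label{L:independent}
Let $F\colon X\to X$ be minimal and let $a_1,\dots,a_n\in A\cap\FF$ be linearly independent. Assume that $F^*$ maps the set $\{a_1,\dots,a_n\}$ into itself. Then $G=F^{n!}$ satisfies $a_i^G=a_i+c_i$, where $c_1,\dots,c_n\in V$ are linearly independent.
\end{lemma}

\begin{proof}
If $F^*a_i=F^*a_j$, then $(a_i-a_j)\circ p\circ F$ is constant by Corollary~\ref{C:rigid}. As $p\circ F$ is onto, this gives $i=j$. So $F^*$ permutes the elements $a_i$, and $a_i^G=a_i+c_i$ for some $c_i\in V$. If $\sum r_ic_i=0$ with integers $r_i$ not all zero, then $(\sum r_ia_i)\circ p$ is a nonconstant continuous $G$-invariant function. This is impossible, since $G$ is minimal.
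\end{proof}

Here is a first application.

\begin{example}\label{E:initial}
For every $k\in\NN$ there is a one-dimensional continuum $X$ with $S_X=H_X=\{1,\dots,k\}$.
\end{example}

\begin{proof}
Let $A=\Lambda a$ be free of rank one, let $\Gamma$ be a $k$-dimensional subspace of $V$, and put $X=X(A,a+\Gamma)$. For $n\le k$, the identity and any injective morphism $A^n\to\Gamma$ form a full symmetry, so $n\in H_X$. Conversely, if $X^n$ is minimal, then Corollary~\ref{C:rigid} and Lemma~\ref{L:independent}, applied to $a^{(1)},\dots,a^{(n)}$, yield $n$ independent vectors in $\Gamma$. So $n\le k$.

The space $X$ is the inverse limit of its projections onto the products of $E_A=\Sigma$ with finitely many interval coordinates. By $(*)$, each projection is the union of finitely many arcs and a copy of an open subset of $\Sigma$. These projections are one-dimensional by the countable sum theorem, and hence so is $X$.
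\end{proof}

\section{An algebraic threshold}\label{S:algebra}

In this section $k\geq2$ is a fixed integer and $\zeta=\exp(2\pi i/(k+1))$. Consider the rings
\[
R=\ZZ[\zeta][\xx,\yy,\zz]/(\xx^{k+1}-\yy^k\zz),\qquad
\bar R=R/(\yy,\zz)=\ZZ[\zeta][\xx]/(\xx^{k+1}).
\]
The monomials of degree at most $k$ in $\xx$ form a basis of $R$ over $\ZZ[\zeta]$. So the additive group of $R$ is free, as is that of $\bar R$. A bar will denote the reduction $R_\QQ\to\bar R_\QQ$, also when applied to matrices. Let $U=1+\xx\bar R$, a multiplicative group, and let $\delta(u)\in\ZZ[\zeta]$ be the coefficient of $\xx$ in $u\in U$. Note that $\delta(uu')=\delta(u)+\delta(u')$.

\begin{lemma}\label{L:matrix}
\leavevmode
\begin{enumerate}
\item There is a nilpotent $(k+1)\times(k+1)$ matrix $N$ over $R$ such that $\bar N=\diag(\xx,\zeta\xx,\dots,\zeta^k\xx)$.
\item Let $M$ be a $k\times k$ matrix over $R_\QQ$ which is annihilated by a nonzero rational polynomial. If $\bar M=\diag(u_1,\dots,u_k)$ with $u_i\in U$, then $\delta(u_i)=0$ for all $i$.
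\end{enumerate}
\end{lemma}

\begin{proof}
(1) Index the rows and columns by $0,\dots,k$. Put $N_{\mu\mu}=\zeta^\mu\xx$ for all $\mu$, $N_{\mu,\mu+1}=\yy$ for $\mu<k$, and $N_{k0}=-\zz$. Let all other entries be zero. Then
\[
\det(tI-N)=\prod_{\mu=0}^k(t-\zeta^\mu\xx)+\yy^k\zz=t^{k+1}-\xx^{k+1}+\yy^k\zz=t^{k+1},
\]
so $N^{k+1}=0$ by the Cayley--Hamilton theorem.

(2) The polynomial $\xx^{k+1}-\yy^k\zz$ is irreducible over $\mathbb C$, since it is linear in $\zz$ with coprime coefficients. So $R_\QQ$ is a subring of the integral domain $\mathbb C[\xx,\yy,\zz]/(\xx^{k+1}-\yy^k\zz)$. The eigenvalues of $M$, taken in an algebraic closure of the fraction field of this domain, are roots of a nonzero rational polynomial. Hence they lie in $\mathbb C$, and so do the coefficients of the characteristic polynomial of $M$. This polynomial is therefore unchanged by the substitution $\xx=\yy=\zz=0$, which turns $M$ into $I$. So it equals $(t-1)^k$, and $(M-I)^k=0$. After reduction we get $0=(u_i-1)^k=\delta(u_i)^k\xx^k$ in $\bar R$, whence $\delta(u_i)=0$.
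\end{proof}

We now build a module whose endomorphisms are governed by $R$. Marking submodules by divisibility is a standard device for this purpose, cf.~\cite{BB,Cor}. For a prime $\ell$ and a module $A$, put $\Div_\ell A=\bigcap_{n\in\NN}\ell^nA$. This subgroup is invariant under all endomorphisms of $A$, and $\Div_\ell$ commutes with direct sums.

\begin{proposition}\label{P:module}
Let $\ell_1,\dots,\ell_8$ be distinct odd primes. There are a module $B$, which is also an $R$-module, and an element $b\in B$ with the following properties.
\begin{enumerate}
\item The annihilator of $b$ in $R$ is the ideal $(\yy,\zz)$. So $Rb=\bar Rb$ is a copy of $\bar R$.
\item The groups $\Div_{\ell_1}B,\dots,\Div_{\ell_8}B$ span $B_\QQ$, and $\Div_\ell B=0$ for every other odd prime $\ell$.
\item Let $\Phi$ be a locally algebraic endomorphism of the group $B^k$ such that $\Phi b^{(i)}=u_ib^{(i)}$ with $u_i\in U$ for $1\le i\le k$. Then $\delta(u_i)=0$ for all $i$.
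\end{enumerate}
\end{proposition}

\begin{proof}
Let $B^0=Rg_1\oplus Rg_2\oplus\bar Rb$, where $g_1,g_2,b$ are formal generators. Let $C_1,\dots,C_8$ be the $R$-submodules
\[
Rg_2,\qquad R(g_1+b),\qquad R(g_1+rg_2)\quad(r=0,1,\zeta,\xx,\yy,\zz).
\]
Their sum is $B^0$, and each quotient $B^0/C_i$ is isomorphic to $R\oplus\bar R$. Put
\[
B=\sum_{i=1}^8\Lambda[1/\ell_i]\,C_i\subseteq B^0_\QQ .
\]
Property (1) is clear.

Let $\ell$ be an odd prime. Put $C=C_i$ if $\ell=\ell_i$, and $C=0$ if $\ell$ is none of the $\ell_i$. The abelian group $B^0/C$ is free. With respect to its basis, the image of $B$ in $(B^0/C)_\QQ$ consists of vectors whose coordinates have denominators prime to $\ell$. Hence $\Div_\ell B\subseteq C_\QQ$. Obviously $C\subseteq\Div_\ell B$, so $\Div_\ell B$ spans $C_\QQ$. This proves (2).

To prove (3), extend $\Phi$ linearly to $B_\QQ^k$. By the preceding paragraph, it preserves all the subspaces $(C_i)_\QQ^k$. In particular, there are $\QQ$-linear selfmaps $M_1,M_2$ of $R_\QQ^k$ such that $\Phi(\xi g_1)=M_1(\xi)g_1$ and $\Phi(\xi g_2)=M_2(\xi)g_2$ for $\xi\in R_\QQ^k$. The invariance of the subspace given by $R(g_1+rg_2)$ means that
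\[
M_2(r\xi)=rM_1(\xi)\qquad(r=1,\zeta,\xx,\yy,\zz).
\]
So $M_1=M_2$, and this map is $R_\QQ$-linear. Let $M$ be its matrix. Since $\Phi(g_1^{(i)}+b^{(i)})$ lies in the subspace given by $R(g_1+b)$, we have $\bar M=\diag(u_1,\dots,u_k)$. By assumption, there is a nonzero rational polynomial $P$ such that $P(\Phi)$ annihilates $g_1^{(1)},\dots,g_1^{(k)}$. Then $P(M)=0$, and Lemma~\ref{L:matrix}(2) applies.
\end{proof}

\section{Proof of Theorems A and B}\label{S:proofAB}

Both theorems will follow from the next one, in which each factor excludes a single exponent.

\begin{theorem}\label{T:blocks}
Let $J$ be an at most countable set not containing $0$, let $J'\subseteq J$, and let $k_j\geq2$ $(j\in J)$ be integers. There are continua $Y_j$ $(j\in J\cup\{0\})$ such that, for every choice of exponents $m_j\in\NN$, the space $Z=\prod_{j\in J\cup\{0\}}Y_j^{m_j}$ has the following properties.
\begin{enumerate}
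\item If $m_j\neq k_j$ for all $j\in J$, then $Z$ admits a minimal homeomorphism.
\item If $m_j\neq k_j$ for all $j\in J'$, then $Z$ admits a minimal noninvertible map.
\item If $m_j=k_j$ for some $j\in J$, then $Z$ admits no minimal homeomorphism.
\item If $m_j=k_j$ for some $j\in J'$, then $Z$ admits no minimal map.
\end{enumerate}
\end{theorem}

\subsection{Description of the spaces $Y_j$}

Write $V=\bigoplus_{j\in J\cup\{0\}}V_j$ with all summands infinite-dimensional. Assign pairwise disjoint infinite sets of odd primes to the indices $j\in J$. We shall define admissible pairs $(A_j,\FF_j)$ and put $Y_j=X(A_j,\FF_j)$.

For $j=0$, write $V_0=W_0\oplus\QQ\gamma_0$ with $\gamma_0\ne0$. Let $A_0=\Lambda a_0$ be free of rank one, and put $\FF_0=a_0+W_0+\NN_0\gamma_0$.

Now let $j\in J$. We use Section~\ref{S:algebra} with $k=k_j$ and omit the index $j$ from the auxiliary objects. From the primes assigned to $j$, select one prime $\ell_0$ and infinitely many pairwise disjoint sets of eight further primes. Let $(B_\nu,b_\nu)$, $\nu\in\NN$, be given by Proposition~\ref{P:module} for these sets. With a formal generator $a$, put
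\[
A_j=\Lambda[1/\ell_0]\,a\oplus\bigoplus_{\nu\in\NN}B_\nu .
\]
Choose a decomposition
\[
V_j=\Gamma\oplus\QQ\gamma\oplus W\oplus\Delta,\qquad\Delta=\bigoplus_{\nu\in\NN}\Delta_\nu,
\]
where $\dim\Gamma=k-1$, $\gamma\neq0$, $\dim W=\infty$, and each $\Delta_\nu$ is identified with the rational vector space $\QQ(\zeta)$. Let $\pr_\nu\colon V_j\to\Delta_\nu$ be the projection, and let $\delta_\nu\colon U\to\Delta_\nu$ be the corresponding copy of $\delta$. Put
\[
\Omega=\begin{cases}\Gamma+\Delta&\text{if }j\in J',\\
\Gamma+\Delta+\NN_0\gamma&\text{if }j\notin J'.\end{cases}
\]
The half-lines $\NN_0\gamma$ and $\NN_0\gamma_0$ provide translations that only noninvertible maps can use; compare the one-sided collapsing in \cite[Section~4]{BCF}.

Let $\FF_j$ consist of the functions of the following three types, where $\nu\in\NN$ and $u\in U$:
\begin{itemize}
\item[(I)] $a+c$ with $c\in\Omega$;
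\item[(II)] $ub_\nu+c$ with $c\in W$;
\item[(III)] $a+ub_\nu+c$ with $c\in V_j$ and $\pr_\nu(c)=\delta_\nu(u)$.
\end{itemize}
All elements of $U$ have constant term $1$, so two of these linear parts are proportional only if they are equal. Thus $(A_j,\FF_j)$ is admissible.

By \eqref{Eq:product}, $Z=X(A,\FF)$ with $A=\bigoplus_jA_j^{m_j}$ and $\FF=\bigsqcup_j\FF_j^{(m_j)}$.

\subsection{Existence of minimal maps}

\begin{lemma}\label{L:symmetry}
Let $j\in J$ and $m\in\NN$. If $m\neq k_j$, then $(A_j^m,\FF_j^{(m)})$ has a full symmetry. If $m=k_j$ and $j\notin J'$, then it has a symmetry. In both cases, $\beta$ can be chosen with values in $V_j$.
\end{lemma}

\begin{proof}
Write $k=k_j$ and let $\gamma_1,\dots,\gamma_{k-1}$ be a basis of $\Gamma$.

\emph{1st step.} We find nilpotent $m\times m$ matrices $N_\nu$ over $R$, elements $u_{\nu i}\in U$, and linearly independent vectors $c_1,\dots,c_m\in\Omega$ such that
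\begin{equation}\label{Eq:data}
I+\bar N_\nu=\diag(u_{\nu1},\dots,u_{\nu m})\quad\text{and}\quad\pr_\nu(c_i)=\delta_\nu(u_{\nu i})
\end{equation}
for all $\nu$ and $i$. If $m\neq k$, the vectors $c_i$ will lie in $\Gamma+\Delta$.

For $m\le k$, take $N_\nu=0$ and $u_{\nu i}=1$, and let $c_1,\dots,c_m$ be the first $m$ of the vectors $\gamma_1,\dots,\gamma_{k-1},\gamma$.

For $m>k$, let $\tau_1,\dots,\tau_s$ be all the injective maps $\{0,\dots,k\}\to\{1,\dots,m\}$, and let $N$ be the matrix from Lemma~\ref{L:matrix}(1). For $\nu\le s$, let $N_\nu$ have the entries $N_{\mu\mu'}$ at the positions $(\tau_\nu(\mu),\tau_\nu(\mu'))$ and zeros elsewhere. For $\nu>s$, let $N_\nu=0$. The first equality in \eqref{Eq:data} then holds with $u_{\nu i}=1+\zeta^\mu\xx$ if $\nu\le s$ and $i=\tau_\nu(\mu)$, and with $u_{\nu i}=1$ otherwise. The second equality holds for
\[
c_i=\gamma_1+\sum_{\nu=1}^s\delta_\nu(u_{\nu i}).
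\]
Suppose that $\sum_ir_ic_i=0$ with $r_i\in\QQ$. Projecting to $\Gamma$ and to the spaces $\Delta_\nu$, we get
\[
\sum_{i=1}^mr_i=0\qquad\text{and}\qquad\sum_{\mu=0}^kr_{\tau(\mu)}\zeta^\mu=0\quad\text{for every injective }\tau .
\]
Comparing the equations for two maps that differ by interchanging $\tau(0)$ and $\tau(1)$, we obtain $(r_{\tau(0)}-r_{\tau(1)})(1-\zeta)=0$. So all the $r_i$ are equal, and hence they are zero.

\emph{2nd step.} We define the symmetry.

Let $\Phi$ be the identity on $(\Lambda[1/\ell_0]a)^m$, and let it act on $B_\nu^m$ by the matrix $I+N_\nu$. This is a locally unipotent automorphism of $A_j^m$. Put $\beta(ra^{(i)})=rc_i$ for $r\in\Lambda[1/\ell_0]$. On the countable torsion-free group $\bigoplus_\nu B_\nu^m$, let $\beta$ be any injective morphism into $W$. The vectors $c_i$ are independent and lie in a complement of $W$, so $\beta\colon A_j^m\to V_j$ is injective.

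By \eqref{Eq:data} and Proposition~\ref{P:module}(1), $\Phi(ub_\nu^{(i)})=u_{\nu i}ub_\nu^{(i)}$. So the three types of functions are transformed as follows, where $w=\beta(ub_\nu^{(i)})\in W$:
\begin{align*}
a^{(i)}+c&\mapsto a^{(i)}+(c+c_i),\\
ub_\nu^{(i)}+c&\mapsto u_{\nu i}ub_\nu^{(i)}+(c+w),\\
a^{(i)}+ub_\nu^{(i)}+c&\mapsto a^{(i)}+u_{\nu i}ub_\nu^{(i)}+(c+c_i+w).
\end{align*}
Multiplication by $u_{\nu i}$ permutes $U$, and \eqref{Eq:data} gives
\[
\pr_\nu(c+c_i+w)-\delta_\nu(u_{\nu i}u)=\pr_\nu(c)-\delta_\nu(u).
\]
Hence the functions of type (II) are permuted, and so are those of type (III). For type (I), note that $\Omega+c_i\subseteq\Omega$, with equality if $c_i\in\Gamma+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:blocks}(1,2)]
The identity and any injective morphism $A_0^{m_0}\to W_0$ form a full symmetry of $(A_0^{m_0},\FF_0^{(m_0)})$. If we change the image of $a_0^{(1)}$ to $\gamma_0$, we get a symmetry which is not full. Use the former for (1) and the latter for (2). For $j\in J$, use the symmetries from Lemma~\ref{L:symmetry}. The subspaces $V_j$ are independent, so the direct sum of all these symmetries is a symmetry of $(A,\FF)$. It is full in case (1) and not full in case (2). Now apply Proposition~\ref{P:lift}.
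\end{proof}

\subsection{Nonexistence of minimal maps}

\begin{proof}[Proof of Theorem~\ref{T:blocks}(3,4)]
Fix $j\in J$ with $m_j=k_j=k$. The symbols $a$, $b_\nu$, $\Omega$, etc., refer to this $j$. Suppose that $F\colon Z\to Z$ is minimal, and that $F$ is a homeomorphism or $j\in J'$. We derive a contradiction in three steps.

\emph{1st step.} We pass to an iterate which translates the functions $a^{(i)}$.

No prime was used twice in the construction. So, by Proposition~\ref{P:module}(2), the summand $(\Lambda[1/\ell_0]a)^k$ equals $\Div_{\ell_0}A$. Similarly, the summand $B_\nu^k$ is the intersection of $A$ with the span of the groups $\Div_\ell A$, where $\ell$ runs through the eight primes used for $B_\nu$. All these summands are thus invariant under every endomorphism of $A$.

The only linear parts of members of $\FF$ that lie in $(\Lambda[1/\ell_0]a)^k$ are $a^{(1)},\dots,a^{(k)}$. By Corollary~\ref{C:rigid} and Lemma~\ref{L:independent}, the minimal map $G=F^{k!}$ satisfies
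\[
(a^{(i)})^G=a^{(i)}+c_i\qquad(1\le i\le k),
\]
where the vectors $c_1,\dots,c_k\in\Omega$ are linearly independent.

\emph{2nd step.} We prove that $\pr_\nu(c_i)=0$ for all $\nu$ and $i$.

Fix $\nu$. Since $G^*$ preserves $B_\nu^k$, the function $(b_\nu^{(i)})^G$ is of type (II). So it equals $u_ib_\nu^{(i')}+w_i$ for some $u_i\in U$, $w_i\in W$ and some index $i'$. The function $a^{(i)}+b_\nu^{(i)}$ belongs to $\FF$, and Corollary~\ref{C:rigid} gives
\[
a^{(i)}+u_ib_\nu^{(i')}+(c_i+w_i)=(a^{(i)}+b_\nu^{(i)})^G\in\FF .
\]
This function must be of type (III). Therefore $i'=i$ and $\pr_\nu(c_i)=\delta_\nu(u_i)$. In particular, $G^*b_\nu^{(i)}=u_ib_\nu^{(i)}$ for all $i$. The restriction of $G^*$ to $B_\nu^k$ is locally algebraic by Proposition~\ref{P:algebraic}. So $\delta(u_i)=0$ by Proposition~\ref{P:module}(3), as required.

\emph{3rd step.} We prove that $c_i\in\Gamma$ for all $i$.

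If $j\in J'$, this follows from the 2nd step. Otherwise the 2nd step gives $c_i\in\Gamma+\NN_0\gamma$, and $G$ is a homeomorphism. Applying Corollary~\ref{C:rigid} to $G^{-1}$, we get $a^{(i)}-c_i\in\FF$, that is, $-c_i\in\Omega$. So the coefficient of $\gamma$ in $c_i$ is zero.

We have found $k$ independent vectors in the $(k-1)$-dimensional space $\Gamma$, a contradiction.
\end{proof}

\subsection{Prescribing the exponents}

\begin{proof}[Proof of Theorem~B]
First we claim that for each $\mathbf n\in\mathcal N$ there are an integer $k_{\mathbf n}\geq2$ and weights $w_i(\mathbf n)\in\NN$ $(i\in\NN)$ such that, for all $\mathbf m\in\mathcal N$,
\begin{equation}\label{Eq:weights}
\sum_iw_i(\mathbf n)m_i=k_{\mathbf n}\quad\Longleftrightarrow\quad\mathbf m=\mathbf n .
\end{equation}
Take $d$ with $n_i=0$ for $i>d$, and take distinct odd primes $\ell_1,\dots,\ell_d$ larger than all the $n_i$. Put $w_i(\mathbf n)=2\ell_1\cdots\ell_d/\ell_i$ for $i\le d$, then $k_{\mathbf n}=\sum_{i\le d}w_i(\mathbf n)n_i$, and finally $w_i(\mathbf n)=k_{\mathbf n}+1$ for $i>d$. Assume that $\mathbf m$ satisfies the equation in \eqref{Eq:weights}. Then $m_i=0$ for $i>d$. For $i\le d$ we have $m_i\equiv n_i\pmod{\ell_i}$, and so $m_i\geq n_i$. The equation now forces $\mathbf m=\mathbf n$, which proves the claim.

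Apply Theorem~\ref{T:blocks} with $J=\mathcal N\setminus H$, $J'=\mathcal N\setminus S$ and the integers $k_{\mathbf n}$. Put
\[
X_i=Y_0\times\prod_{\mathbf n\in J}Y_{\mathbf n}^{w_i(\mathbf n)}\qquad(i\in\NN).
\]
For $\mathbf m\in\mathcal N$, the space $\prod_iX_i^{m_i}$ is a product as in Theorem~\ref{T:blocks}, in which $Y_0$ has the exponent $\sum_im_i\ge1$ and $Y_{\mathbf n}$ has the exponent $\sum_iw_i(\mathbf n)m_i\ge1$. By \eqref{Eq:weights}, the latter exponent equals $k_{\mathbf n}$ exactly when $\mathbf n=\mathbf m$. So the space admits a minimal homeomorphism if and only if $\mathbf m\notin J$, and a minimal noninvertible map if and only if $\mathbf m\notin J'$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Identify $n\in\NN$ with $(n,0,0,\dots)\in\mathcal N$, apply Theorem~B, and put $X=X_1$.
\end{proof}

\section{Proof of Theorem C: Higher powers of DST spaces}\label{S:DST}

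The notation here is independent of the previous sections. Let $X$ be a DST space. We need the following facts from \cite[Section~4]{DST}; they are collected in \cite[Section~12]{DSS}.
\begin{itemize}
\item There is an almost 1-1 surjection $\pi\colon X\to X_d$, where $X_d$ is the suspension of a minimal homeomorphism of the Cantor set. Every proper subcontinuum of $X_d$ is an arc or a point.
\item There is a minimal homeomorphism $T$ of $X$ with $\pi\circ T=\phi_{t_0}\circ\pi$ for some $t_0\in\RR$, where $(\phi_t)$ is the suspension flow.
\item The nondense path components of $X$ form a sequence $C_m$ $(m\in\ZZ)$, whose union $\gamma$ is a proper subset of $X$.
\item There are fibers $W_m\subseteq C_m$ of $\pi$ such that $T(W_m)=W_{m+1}$, $\overline C_m=C_m\cup W_{m+1}$ and $\overline C_{m-1}\cap\overline C_m=W_m$.
\end{itemize}
Let $\theta\colon X\to\TT$ be the composition of $\pi$ with the natural projection $X_d\to\TT$. Then $\theta\circ T=\theta+t_0$, and $\theta$ is constant on each $W_m$.

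The proof for $n=2$ in \cite{DSS} counts path components. We replace that count by the following homotopy criterion, which works for any number of factors. Lemma~\ref{L:selfmap} and the 2nd step of the proof below follow the arguments of \cite{DST,DSS}.

\begin{lemma}\label{L:essential}
A continuous map $f$ from a continuum $K$ to $X$ is surjective if and only if $\theta\circ f$ is not null-homotopic.
\end{lemma}

\begin{proof}
If $f$ is not onto, then its image misses a one-point fiber of $\pi$. So $\pi(f(K))$ is an arc or a point, and $\theta\circ f$ is null-homotopic. Conversely, let $\theta\circ f$ lift to $u\colon K\to\RR$. The continuous map $x\mapsto\phi_{-u(x)}(\pi(f(x)))$ takes its values in the Cantor set lying over $0\in\TT$, so it is constant. Thus $\pi(f(K))$ lies in a single orbit of the flow, and $f$ is not onto.
\end{proof}

\begin{lemma}\label{L:selfmap}
Let $g\colon X\to X$ be a continuous surjection. Then $g^{-1}(\gamma)=\gamma$, and there is $\psi\colon\ZZ\to\ZZ$ such that $g(C_m)\subseteq C_{\psi(m)}$ and $\psi(m+1)-\psi(m)\in\{0,1\}$ for all $m$.
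\end{lemma}

\begin{proof}
Dense path components are mapped into dense ones, so $g^{-1}(\gamma)\subseteq\gamma$. Let $I$ be the set of those $m$ for which $g(C_m)$ lies in some $C_{\psi(m)}$. Then $\psi\colon I\to\ZZ$ is onto. If $m\in I$, then
\[
g(W_{m+1})\subseteq\overline C_{\psi(m)}\subseteq C_{\psi(m)}\cup C_{\psi(m)+1}.
\]
So $m+1\in I$ and $\psi(m+1)-\psi(m)\in\{0,1\}$. Since $\psi$ is nondecreasing and onto, $I$ is unbounded from below. Hence $I=\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Suppose that $F$ is a minimal map of $Z=X^n\times Y$. Denote by $x_i\colon Z\to X$ $(1\le i\le n)$ the coordinate projections, and put $F_i=x_i\circ F$ and $Z_i=x_i^{-1}(\gamma)$. A \emph{slice} of $F_i$ is a map obtained from $F_i$ by fixing all but one of the $n+1$ variables.

\emph{1st step.} We reduce to the case where, for each $i$, all slices of $F_i$ in the variable $x_i$ are surjective.

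The group $\check H^1$ of a finite product of continua is the direct sum of the groups $\check H^1$ of the factors, and the components of a class are obtained by restricting it to slices. By Lemma~\ref{L:essential}, the class of $\theta\circ F_i$ is nonzero. By the same lemma, there is then a variable in which all slices of $F_i$ are surjective. It is not the variable from $Y$, because $X$ is not path-connected. Denote it by $x_{\sigma(i)}$.

Applying Lemma~\ref{L:selfmap} to these slices, we get $F^{-1}(Z_i)=Z_{\sigma(i)}$. The sets $Z_i$ are distinct, so this equality determines $\sigma(i)$. Since $F$ is onto, it also shows that $\sigma$ is a permutation. After replacing $F$ by the minimal map $F^{n!}$, we may assume that $\sigma$ is the identity.

\emph{2nd step.} For each $i$, we find an integer $a_i\neq0$ with
\begin{equation}\label{Eq:rotation}
\theta\circ F_i=\theta\circ x_i+a_it_0 .
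\end{equation}

Write $Z=X\times Z'$, where the first factor corresponds to $x_i$. The space $Z'$ has a dense path component $P$. Fix $z\in P$ and let $\psi$ be given by Lemma~\ref{L:selfmap} for the slice $F_i(\cdot,z)$. By path-connectedness, $F_i(C_m\times P)\subseteq C_{\psi(m)}$. Hence
\begin{equation}\label{Eq:cells}
F_i(\overline C_m\times Z')\subseteq\overline C_{\psi(m)}\qquad(m\in\ZZ).
\end{equation}
Since $F$ is minimal, \eqref{Eq:cells} shows that $\psi(m)-m$ is never zero. The increments of this sequence are $0$ or $-1$, so it is nonincreasing and does not change sign. If it is positive, it is constant near $+\infty$; if it is negative, it is constant near $-\infty$. Let $a_i$ be this constant value.

Using \eqref{Eq:cells} for $m-1$ and $m$, we obtain $F_i(W_m\times Z')\subseteq W_{m+a_i}$ for all $m$ in a half-line of integers. So \eqref{Eq:rotation} holds on the union of the corresponding sets $W_m\times Z'$. This union is dense because $T$ and $T^{-1}$ are minimal. Thus \eqref{Eq:rotation} holds on $Z$.

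\emph{3rd step.} By \eqref{Eq:rotation}, the function $a_2\,(\theta\circ x_1)-a_1\,(\theta\circ x_2)$ is $F$-invariant. It is continuous and nonconstant, which contradicts the minimality of $F$.
\end{proof}

\end{document}
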